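\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\sQ}{{}^{*}\Q}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\qed}{\hfill$\blacksquare$}

\begin{document}

\title{Rational Roots of Fewnomial Systems in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the rational roots of systems of integer polynomials whose
coefficients and exponents are written in binary. Fix the number of variables
and of monomial terms. From {\bf Vojta's truncated inequality}, a proof of
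which has recently been announced, we deduce the following.
\begin{enumerate}
\item[(I)] Every rational root that is isolated in the real zero set can be
built from small constants by a bounded number of additions, multiplications
and powerings. The bound is independent of the exponents and coefficients.
\item[(II)] All such roots can be found in {\bf deterministic polynomial
time}, even though they may have exponentially many digits.
\end{enumerate}
This extends Lenstra's univariate algorithm to systems with a fixed number of
terms. For these systems it replaces Rojas' conditional
$\pp^{\mathbf{NP}^{\mathbf{NP}}}$ bound by $\pp$ and removes his hypothesis on
the Galois group. It also covers real dimension zero, a case he left open.
A further consequence is a deterministic polynomial-time identity test for
arithmetic programs of bounded length with arbitrary powering.
\end{abstract}

\section{Introduction and Main Results}

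Hilbert's Tenth Problem over $\Q$ now has a negative solution \cite{oai}, and
$\Z$ is Diophantine in $\Q$ \cite{bb,sun}. Combined with a universal
Diophantine equation, this makes the existence of rational roots undecidable
even when the numbers of variables and of monomial terms are fixed. Any general
algorithm must therefore restrict the geometry of the zero set. The most basic
restriction is that the zero set be finite. The problem is then decidable, and
the question becomes how fast.

In one variable, Lenstra \cite{lenstra}, following Cucker, Koiran and Smale
\cite{cks}, showed that all rational roots can be found in time polynomial in
the {\bf sparse size}, i.e., the total bit-length of the coefficients and
exponents. Rojas \cite[sec.\ 1.2]{rojas} sought an extension to
zero-dimensional systems. Under GRH he placed the existence problem in
$\pp^{\mathbf{NP}^{\mathbf{NP}}}$, for inputs on which the absence of rational
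roots is equivalent to the complex zero set being empty or a single Galois
orbit. He also asked whether finiteness of the {\bf real} zero set would
suffice \cite[sec.\ 5]{rojas}.

\subsection{Two Obstacles}

Both of the following difficulties are pointed out in \cite{rojas}.

\begin{ex}
The system $(x_1-2,\ x_2-x_1^d-1,\ x_3-x_2^d-1)$ has sparse size $O(\log d)$,
while the last coordinate of its root has about $d^2$ bits. So a root cannot
even be written down in polynomial time. \qed
\end{ex}

\begin{ex}
The polynomial $(x^2-2)(x^2-7)(x^2-14)$ has a root modulo every prime and none
in $\Q$. So solvability modulo primes does not detect rational roots without a
hypothesis on the Galois group. \qed
\end{ex}

Our approach is to show that a large rational root always has a short
explanation. Consider $(x-2,\ y^2-x^a-x^b-1)$. This system has the root
$(2,\,2^k+1)$ when $(a,b)=(2k,k+1)$, because of a polynomial identity. It also
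has the root $(2,23)$ when $(a,b)=(9,4)$, by accident. Roughly speaking, we
prove that accidents only produce small numbers, and that everything else comes
from boundedly many identities stacked on top of them.

\subsection{Main Results}

\begin{dfn}
A {\bf $t$-system} is a list $F$ of at most $t$ polynomials in
$\Z[x_1,\ldots,x_n]$, with $n\leq t$ and at most $t$ monomial terms in total.
Its degrees are unrestricted. We write $\sigma(F)\geq1$ for the largest
bit-length of a coefficient. A real root of $F$ is {\bf isolated} if it is an
isolated point of the zero set of $F$ in $\R^n$. \qed
\end{dfn}

\noindent
A real root that is isolated in the complex zero set is, of course, isolated in
this sense.

\begin{dfn}
A {\bf program} of {\bf length} $\ell$ is a sequence of instructions defining
$z_1,\ldots,z_\ell$, each of one of the forms
\[ z_i=c,\qquad z_i=z_j+z_k,\qquad z_i=z_jz_k,\qquad z_i=z_j^e
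\qquad (j,k<i). \]
The {\bf constants} $c\in\Q$ and the exponents $e\in\Z\setminus\{0\}$ are
written in binary. The program is {\bf valid} if it never raises $0$ to a
negative power. It {\bf computes} a point if the coordinates of that point
appear at designated positions among the $z_i$. \qed
\end{dfn}

Throughout, {\bf (V)} denotes Vojta's truncated inequality for rational points,
stated in section \ref{sec:tools}. A proof with explicit constants was
announced in 2026; see \cite[sec.\ 3.1]{pn} and the references there. We have
not checked that proof, so we keep (V) as a visible hypothesis. It is our only
hypothesis, and it is invoked once, in lemma \ref{lem:kummer}.

\begin{thm}\label{thm:structure}
Assume (V). For every $t$ there is a number $B$ with the following property.
Each isolated rational root of each $t$-system $F$ is computed by a valid
program of length at most $B$ whose constants have bit-length at most
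$B\sigma(F)$.
\end{thm}

\noindent
Neither bound involves the degrees of $F$. Our main result is that these
programs can also be found.

\begin{thm}\label{thm:main}
Assume (V). For every $t$ there is a deterministic algorithm, with running time
polynomial in the sparse size, that does the following. Given a $t$-system $F$,
it outputs boundedly many programs as in theorem \ref{thm:structure}. They
compute distinct rational roots of $F$, and every isolated rational root is
among them.

In particular, when $F$ has finitely many real roots, we can decide whether $F$
has a rational root, count the rational roots, and list them, all in polynomial
time.
\end{thm}

Programs are a useful output format only if one can compute with them.
Identity testing for general arithmetic circuits is known to be in
$\mathbf{coRP}$, but not in $\pp$ \cite{abkm}. For our programs no randomness
is needed.

\begin{thm}\label{thm:test}
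Assume (V) and fix $\ell$. The following can be done in deterministic
polynomial time.
\begin{enumerate}
\item Given a program of length at most $\ell$, decide whether it is valid and
whether its last value is $0$.
\item Given a nonzero univariate polynomial with at most $\ell$ terms, binary
exponents, and coefficients specified by valid programs of length at most
$\ell$, find programs for all of its rational roots.
\end{enumerate}
\end{thm}

Let us place these results among earlier work. Separating terms of very
different heights is the idea behind the gap theorems of \cite{cks,lenstra}.
Their multivariate extensions \cite{kk,aks} find low-degree factors of a single
polynomial. Polynomial dependence on the logarithm of the degree, for a fixed
number of terms, was obtained for univariate gcds by Filaseta, Granville and
Schinzel \cite{fgs}. Amoroso, Leroux and Sombra \cite{als} obtained it for
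overdetermined systems, conditionally on Zilber's conjecture. Both papers also
fix the size of the coefficients. We know of no earlier polynomial-time method
for the rational roots of arbitrary zero-dimensional $t$-systems, even in two
variables.

Theorem \ref{thm:structure} is an arithmetic analogue of a theorem of Fuchs,
Mantova and Zannier \cite{fmz}: a rational function satisfying an equation of
bounded degree, with coefficients having boundedly many terms, can itself be
written with boundedly many terms. Our lemma \ref{lem:kummer} follows a
principle developed by Corvaja and Zannier \cite{cz,zannier} for fixed finitely
generated groups: when points of a torus lift to a cover, an isogeny should be
responsible. Measuring heights in an ultrapower goes back to Robinson and
Roquette \cite{rr}.

\begin{rem}
Some restriction on $t$ is needed unless $\pp=\mathbf{NP}$, since the equations
$x_i^2=x_i$ and one linear equation encode Subset Sum. By the undecidability
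recalled above, the finiteness assumption in theorem \ref{thm:main} cannot be
dropped. \qed
\end{rem}

\begin{rem}
We do not settle Rojas' questions in full. Lenstra's algorithm is polynomial in
the number of terms, whereas we fix that number. The case of two variables and
unboundedly many terms is not covered, nor is membership of the general
zero-dimensional problem in the polynomial hierarchy. Our proofs also use
compactness: they establish the existence of $B$ and of the algorithm for each
$t$, without explicit bounds. \qed
\end{rem}

Section \ref{sec:tools} collects known tools. Section \ref{sec:radical} shows
that very large powers behave like independent indeterminates. Section
\ref{sec:good} builds fields in which one can compute with such powers.
Section \ref{sec:induction} shows that isolated roots lie in these fields, and
section \ref{sec:final} deduces theorems \ref{thm:structure}--\ref{thm:test}.

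\section{Background Tools}\label{sec:tools}

For $a/b$ in lowest terms put $h(a/b):=\log\max(|a|,|b|)$. The height of a
tuple is the largest height of an entry. For $z\in\Q^\times$ we have
\begin{equation}\label{eq:height}
h(z)\ \leq\ \sum_p|\ord_p z|\log p\ \leq\ 2h(z).
\end{equation}
For a tuple $u$ of nonzero rationals, $\rad(u)$ is the product of the primes at
which some entry is not a unit, and $u^a:=\prod_i u_i^{a_i}$. We write $|a|$
for the sup-norm of a vector. We will freely use the fact that the rational
roots of a nonzero polynomial of fixed degree have height $O(1+h)$, where $h$
bounds the heights of the coefficients.

Our hypothesis is the case of rational points in \cite[conj.\ 2.3]{vojta}.

\medskip\noindent
{\sc Vojta's Truncated Inequality (V).}
{\it Let $X$ be a smooth projective variety over $\Q$, $D$ a reduced simple
normal crossings divisor, $A$ an ample divisor, and $\varepsilon>0$. Then there
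is a proper closed subset $Z\subset X$ such that
\[ h_{K_X+D}(P)\leq N^{(1)}(D,P)+\varepsilon h_A(P)+O(1)
\quad\text{for all } P\in X(\Q)\setminus Z. \]
Here $N^{(1)}(D,P)$ is the sum of $\log p$ over the primes $p$ modulo which $P$
meets $D$ in a fixed integral model.}

\medskip
We also need a geometric fact about the logarithmic Kodaira dimension
$\bar\kappa$. For a singular variety, $\bar\kappa$ is computed on a resolution.

\medskip\noindent
{\sc Kawamata's Theorem} \cite[thms.\ 26 and 27]{kawamata}.
{\it Let $W$ be a normal variety over an algebraically closed field of
characteristic $0$, and $W\to\Gm^r$ a finite morphism. If
$\bar\kappa(W)\leq0$, then the image is a coset of a subtorus and $W$ is an
\'etale cover of this coset.} \qed

\medskip
The next two lemmas handle numbers small enough to be written out.

\begin{lemma}\label{lem:real}
Fix $N$ and $s$. Consider at most $s$ Laurent polynomials over $\Q$ in $N$
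variables, each with at most $s$ terms. Their zero set in an open orthant of
$\R^N$ has boundedly many isolated points. The rational ones can be listed in
time polynomial in the {\bf degrees} and the bit-lengths of the coefficients.
\end{lemma}

\noindent{\bf Proof:}
Khovanskii's theory bounds the number of connected components in terms of $N$
and $s$ \cite{kho,lrw}. Being an isolated point is expressed by a first-order
formula over $\R$ in a fixed number of variables. Quantifier elimination
\cite{renegar} therefore describes each coordinate projection of the set of
isolated points, in polynomial time, by sign conditions on univariate
polynomials. These projections are finite, so they consist of roots of the
polynomials involved. Find the rational roots by \cite{lll}, and test each
resulting tuple against the formula. \qed

\begin{dfn}
Let $w\in(\Q^\times)^k$, and let $\eta$ be a $k$-tuple of positive integers,
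with $k\geq0$. We call $(w,\eta)$ a {\bf $C$-base} if:
\begin{enumerate}
\item[(B1)] $C^{-1}\sum_j|b_j|\eta_j\leq h(w^b)\leq C\sum_j|b_j|\eta_j$ for all
$b\in\Z^k$;
\item[(B2)] every rational number with a positive power in the group
$\pm w^{\Z^k}$ belongs to that group. \qed
\end{enumerate}
\end{dfn}

\noindent
By (B1), an element of $\pm w^{\Z^k}$ determines its exponent vector.

\begin{lemma}\label{lem:base}
For every $s$ there are a constant $C$ and a polynomial-time algorithm with the
following behavior. Given $x\in(\Q^\times)^s$, it finds a $C$-base $(w,\eta)$
with $k\leq s$ and $h(w_j)\leq Ch(x)$, together with vectors $a_i\in\Z^k$ such
that $x_i=\pm w^{a_i}$.
\end{lemma}

\noindent{\bf Proof:}
By factor refinement \cite{bds} and root extraction, write each $|x_i|$ as a
power product of pairwise coprime integers $q_l>1$, none of them a perfect
power. A positive rational having a power in the group generated by the $q_l$
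lies in that group.

Let $\Gamma$ be the lattice of all integer vectors in the rational span of the
exponent vectors of the $|x_i|$. It has rank $k\leq s$ and can be computed in
polynomial time \cite{kb}. Any basis of $\Gamma$ gives a tuple $w$ satisfying
(B2).

By (\ref{eq:height}), the norm $\|b\|:=\sum_l|b_l|\lceil\log_2q_l\rceil$ agrees
with $h(q^b)$ up to an absolute factor. On $\Gamma\otimes\R$ it can be
approximated in polynomial time, within a factor depending only on $k$, by a
Euclidean norm \cite[sec.\ 4.6]{gls}. Take an LLL-reduced basis for that norm
\cite{lll}, and let the $\eta_j$ be the $\|\cdot\|$-lengths of its vectors.
Such a basis has bounded orthogonality defect, which gives (B1). Its vectors
are at most a constant times longer than the longest of any $k$ independent
lattice vectors, which gives $h(w_j)\leq Ch(x)$. \qed

\section{Points with Small Radical}\label{sec:radical}

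In this section we fix an ultrafilter on an arbitrary index set, and let $\sQ$
be the corresponding ultrapower of $\Q$. A statement holds {\bf almost always}
if it holds on a member of the ultrafilter. For nonnegative functions of the
index, $f=O(g)$ means that $f\leq Cg$ almost always for some constant $C$, and
$f=o(g)$ means that this holds for every constant $C>0$. If $f$ is not $o(g)$,
then $g=O(f)$. Elements of $\Z$, and the degrees of all polynomials, are
ordinary constants that do not vary with the index.

Let $H$ be a positive function with $1=o(H)$, and put
\[ L:=\{x\in\sQ \;:\; h(x)=o(H)\}. \]
This is a subfield, and it is algebraically closed in $\sQ$. Thus $\sQ/L$ is a
regular extension. Algebraic closures and roots are taken inside one fixed
algebraic closure of $\sQ$.

\begin{dfn}
A tuple $u\in(\sQ^\times)^r$, with $r\geq1$, is {\bf $H$-free} if
$h(u)=O(H)$, $\log\rad(u)=o(H)$, and $u^a\notin L$ for all nonzero $a\in\Z^r$.
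\qed
\end{dfn}

\begin{lemma}\label{lem:kummer}
Assume (V), and let $u$ be $H$-free. Then $u_1,\ldots,u_r$ are algebraically
independent over $L$. Every $y\in\sQ$ that is algebraic over $L(u)$ lies in
$\bar L(u_1^{1/m},\ldots,u_r^{1/m})$ for some $m\geq1$.
\end{lemma}

\noindent{\bf Proof:}
Fix such a $y$ (for the first assertion one may take $y=0$). Then $h(y)=O(H)$.
Choose a finitely generated field $k\subset L$ over which the ideal of
$L$-relations of $(u,y)$ is defined. Then $k(u,y)$ is regular over $k$ and
linearly disjoint from $L$ over $k$.

By resolution of singularities, choose smooth projective $\Q$-varieties $X$ and
$S$, with function fields $k(u,y)$ and $k$, such that the following hold. The
map $\pi:X\to S$ and all the $u_i:X\to\mathbb{P}^1$ are morphisms, and the
reduced divisor
\[ D:=\bigcup_i u_i^{-1}(\{0,\infty\}) \]
has simple normal crossings. The inclusion $k(u,y)\subset\sQ$ is a point
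$P\in X(\sQ)$ that lies on no proper closed $\Q$-subvariety. Its projective
coordinates lie in $k(u,y)$, and those of $\pi(P)$ lie in $k$. Hence $P$ has
height $O(H)$, and $\pi(P)$ has height $o(H)$. Moreover,
$N^{(1)}(D,P)\leq\log\rad(u)+O(1)$. Applying (V) for every $\varepsilon$, we
get
\begin{equation}\label{eq:small}
\max\{0,\,h_{K_X+D}(P)\}=o(H).
\end{equation}

Let $(X_k,D_k)$ be the generic fiber of $\pi$. Suppose $s_0,s_1$ are nonzero
sections of $\nu(K_{X_k}+D_k)$ for some $\nu\geq1$. Viewed as rational sections
of $\nu(K_X+D)$, they have only vertical poles. So they extend to sections of
$\nu(K_X+D)+\pi^*A'$ for some ample divisor $A'$ on $S$. Since $P$ avoids their
zeros,
\[ h\big((s_1/s_0)(P)\big)\ \leq\ \nu\,h_{K_X+D}(P)+h_{A'}(\pi(P))+O(1). \]
By (\ref{eq:small}), $s_1/s_0$ belongs to $k(u,y)\cap L=k$. Therefore
$U:=X_k\setminus D_k$ has $\bar\kappa(U)\leq0$.

The map $u:U\to\Gm^r$ is proper and generically finite onto its image. Apply
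Kawamata's Theorem over $\bar k$ to its Stein factorization. We find that
$\bar k(u,y)$ is the function field of a finite \'etale cover of a coset in
$\Gm^r$.

If this coset were proper, some $u^a$ with $a\neq0$ would lie in
$\bar k\cap\sQ\subset L$. So the coset is all of $\Gm^r$. Thus the $u_i$ are
algebraically independent over $k$, and hence over $L$. Finally, every
connected finite \'etale cover of $\Gm^r$ over $\bar k$ is dominated by the
$m$-th power map for some $m$. \qed

\medskip
So $u$ satisfies no unexpected algebraic relation. We will also need to know
that values of polynomials at $u$ satisfy no unexpected {\bf multiplicative}
relation, even with exponents that vary with the index.

\begin{lemma}\label{lem:atoms}
Assume (V). Let $H$ be integer-valued and let $u$ be $H$-free. Let
$g_1,\ldots,g_q\in L[X_1^{\pm1},\ldots,X_r^{\pm1}]$ be squarefree, pairwise
coprime non-units. Suppose $(w,\eta)$ is almost always a $C$-base, with all
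$w_j\in L$. Then, for some $C'$, the tuple $(w,g_1(u),\ldots,g_q(u))$ with
weights $(\eta,H,\ldots,H)$ is almost always a $C'$-base.
\end{lemma}

\noindent{\bf Proof:}
Put $\gamma_j:=g_j(u)$. These values have height $O(H)$, and they are nonzero
by lemma \ref{lem:kummer}. Call a prime {\bf old} if it divides $\rad(w)$, and
{\bf new} otherwise. The sum of $\log p$ over the old primes is $o(H)$.

For nonzero $a\in\Z^q$, let $\mu(a)$ be the sum of $\log p$ over the new primes
with $(\ord_p\gamma_1,\ldots,\ord_p\gamma_q)=a$. Call $a$ {\bf heavy} if
$\mu(a)$ is not $o(H)$. We claim that the heavy vectors generate $\Z^q$.

Suppose not. Then there are a prime $\ell$ and a vector
$b\in\Z^q\setminus\ell\Z^q$ such that $\ell$ divides $a\cdot b$ for every heavy
$a$. Write $\gamma^b=zy^\ell$, where $y$ is rational and $z$ is an integer free
of $\ell$-th powers. Fix $M\geq1$. The primes dividing $z$ are of three kinds:
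\begin{itemize}
\item old primes, whose logarithms sum to $o(H)$;
\item new primes whose vector $a$ has $|a|\leq M$. These vectors are not heavy
and are finite in number, so the logarithms sum to $o(H)$;
\item new primes whose vector has $|a|>M$. By (\ref{eq:height}), their
logarithms sum to at most $2\sum_jh(\gamma_j)/M$.
\end{itemize}
Since $M$ is arbitrary and $h(z)\leq\ell\log\rad(z)$, we obtain $z\in L$. So
$y$ is algebraic over $L(u)$. By lemma \ref{lem:kummer}, the product
$\prod_jg_j(X_1^m,\ldots,X_r^m)^{b_j}$ is then an $\ell$-th power in
$\bar L(X)$ for some $m$. But the $m$-th power map on $\Gm^r$ is \'etale and
surjective, so the $g_j(X_1^m,\ldots,X_r^m)$ are still squarefree, pairwise
coprime non-units. Hence $\ell$ divides every $b_j$. This contradiction proves
the claim.

Choose heavy vectors $a_1,\ldots,a_s$ that generate $\Z^q$. There is a $c>0$
such that, almost always, $\mu(a_i)\geq cH$ for all $i$, $h(\gamma)\leq H/c$,
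and $(w,\eta)$ is a $C$-base. We now work at any one index where these
conditions hold.

Let $z=w^{b'}\gamma^b$, where $b'$ and $b$ are arbitrary integer vectors. At a
prime counted by $\mu(a_i)$ we have $\ord_pz=a_i\cdot b$. Thus
\[ 2h(z)\ \geq\ cH\sum_i|a_i\cdot b|\ \geq\ c'H\sum_j|b_j|, \]
where $c'>0$ depends only on $c$ and the $a_i$. It follows that
$h(w^{b'})\leq h(z)+h(\gamma^b)$ is at most a constant times $h(z)$. Together
with (B1) for $w$, this gives the lower bound in (B1). The upper bound is the
triangle inequality.

For (B2), suppose $x^e=\pm w^{b'}\gamma^b$ with $x\in\Q$ and $e\geq1$. Taking
valuations shows that $e$ divides every $a_i\cdot b$, and hence every $b_j$.
Then $(x\gamma^{-b/e})^e=\pm w^{b'}$, and (B2) for $w$ finishes the proof. \qed

\section{Polynomial Time Along an Ultrafilter}\label{sec:good}

From now on we assume (V) and fix $t$. Let $I$ be the set of $t$-systems, and
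let $J$ be the set of pairs $(F,x)$ with $F\in I$ and $x$ an isolated rational
root of $F$. Fix an ultrafilter $\cU$ on $J$. Unless we say otherwise, $\sQ$,
$O(\cdot)$, $o(\cdot)$ and ``almost always'' refer to $\cU$. A function of $F$,
such as $\sigma$, is also regarded as a function on $J$.

An algorithm cannot use a property merely because it holds almost always. It
must be able to recognize inputs on which the property is guaranteed. So let
$\cF$ be the family of sets $A\subseteq I$ that are decidable in polynomial
time and almost always contain $F$. This family is closed under finite
intersections. A statement about $F$ holds {\bf certifiably} if it holds for
{\bf every} $F$ in some member of $\cF$. We have two ways to obtain such
statements.

\begin{enumerate}
\item[(P1)] A polynomial-time decidable property of $F$ that holds almost
always holds certifiably. In particular, a polynomial-time function with
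finitely many values is certifiably constant.
\item[(P2)] Let $A_1\subseteq A_2\subseteq\cdots\subseteq I$. If every
ultrafilter on $I$ containing $\cF$ contains some $A_C$, then some $A_C$
contains a member of $\cF$.
\end{enumerate}

\noindent
The first is the definition. If the conclusion of the second failed, then $\cF$
and the complements of the $A_C$ would have the finite intersection property,
and so would lie in a single ultrafilter.

Let $\cG$ be the ring of functions $I\to\Q$, where two functions are identified
if they are certifiably equal. Its units are the certifiably nonzero functions.
There is a natural homomorphism $\cG\to\sQ$, and likewise a homomorphism to the
ultrapower by any ultrafilter on $I$ containing $\cF$. These maps are injective
on every subfield of $\cG$, and we identify such a subfield with its images.
We single out three subrings of $\cG$.
\begin{itemize}
\item $Z_0$ consists of the polynomial-time functions $I\to\Z$.
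\item $K_0$ consists of the polynomial-time functions $c:I\to\Q$ such that,
for some constant $C$, certifiably $h(c)\leq C\sigma$. By (P1), this is a
field.
\item $\Omega$ consists of the functions $x$ for which there are a constant $B$
and a polynomial-time function $\Pi$ with the following property: certifiably,
$\Pi(F)$ is a valid program for $x(F)$, of length at most $B$, with constants
of bit-length at most $B\sigma(F)$.
\end{itemize}
Clearly $K_0\subseteq\Omega$. If $x\in\Omega$ is a unit of $\cG$ and
$e\in Z_0$, then $x^e\in\Omega$.

A {\bf base in} a subfield $K\subseteq\cG$ is a pair $w\in(K^\times)^k$,
$\eta\in Z_0^k$ that is certifiably a $C$-base for some constant $C$.

\begin{dfn}
Let $S\in Z_0$ with $S\geq1$. A field $K$ with $K_0\subseteq K\subseteq\Omega$
is {\bf good of size $S$} if:
\begin{enumerate}
\item[(G1)] for each $x\in K$ there is a $C$ such that certifiably
$h(x)\leq CS$;
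\item[(G2)] $K$ is algebraically closed in $\sQ$;
\item[(G3)] for any $x_1,\ldots,x_s\in K^\times$ there are a base $(w,\eta)$ in
$K$ and vectors $a_i\in Z_0^k$ with $x_i=\pm w^{a_i}$ in $\cG$. \qed
\end{enumerate}
\end{dfn}

\begin{lemma}\label{lem:start}
The field $K_0$ is good of size $\sigma$.
\end{lemma}

\noindent{\bf Proof:}
(G1) holds by definition. A nonzero polynomial over $K_0$ has boundedly many
rational roots at each index. They have height $O(\sigma)$ and can be listed in
polynomial time \cite{lll}. A root in $\sQ$ almost always occupies the same
position in this list, which proves (G2). Lemma \ref{lem:base} gives (G3),
since $k$ and the signs are certifiably constant by (P1). \qed

\medskip
We can now adjoin large powers to a good field.

\begin{prop}\label{prop:extend}
Let $K$ be good of size $S$, and let $(w,\eta)$ be a base in $K$. Let
$u_i=w^{E_i}$ with $E_i\in Z_0^k$, for $1\leq i\leq r$. Suppose that $u$ is
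$H$-free for some $H$ with $S=o(H)$. Then $K$ and the $u_i$ lie in a good field
of size $O(H)$.
\end{prop}

\noindent{\bf Proof:}
We first make the hypothesis certifiable. For $a\in\Z^r$ put
\[ \theta(a):=\sum_j\Big|\sum_ia_iE_{ij}\Big|\,\eta_j\ \in Z_0. \]
Let $H_0$ be $1$ plus the sum of $\theta$ over the standard basis of $\Z^r$.
By (B1), $h(u^a)$ and $\theta(a)$ certifiably agree up to a constant factor.
Hence $H_0=O(H)$, $S=o(H_0)$, and $H_0=O(\theta(a))$ for each $a\neq0$.

The last two relations consist of inequalities between polynomial-time
functions, so each of these inequalities holds certifiably by (P1). Also,
$\rad(u)$ divides $\rad(w)$. Consequently, along $\cU$ and along {\bf every}
ultrafilter on $I$ containing $\cF$, the tuple $u$ is $H_0$-free and $K$ lies
in the corresponding field $L$.

For $m\geq1$, define $u^{(m)}_i:=w^{\lfloor E_i/m\rfloor}$, with the floor
taken in each coordinate. By (P1), the remainders of the $E_{ij}$ modulo any
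fixed integer are certifiably constant. Therefore
\begin{equation}\label{eq:roots}
u_i\in K^\times\cdot\big(u^{(m)}_i\big)^m
\qquad\text{and}\qquad
u^{(m)}_i\in K^\times\cdot\big(u^{(mm')}_i\big)^{m'}.
\end{equation}
So $u^{(m)}$ is also $H_0$-free along all of these ultrafilters.

By lemma \ref{lem:kummer}, a nonzero polynomial over $K$ has a nonzero value at
$u^{(m)}$ along each of them. By (P2), this value is a unit of $\cG$. Thus
$\Omega$ contains the rational function field $K(u^{(m)})$. By
(\ref{eq:roots}), the union
\[ K':=\bigcup_{m\geq1}K(u^{(m)}) \]
is a field that is algebraic over $K(u)$. We show that it is good of size
$H_0$. Property (G1) is clear.

For (G2), let $y\in\sQ$ be algebraic over $K'$. Lemma \ref{lem:kummer} and
(\ref{eq:roots}) give $y\in\bar L(u^{(m)})$ for some $m$. Since $\sQ$ and
$\bar L$ are linearly disjoint over $L$, we get $y\in L(u^{(m)})$. Now $K$ is
algebraically closed in $L$, and the entries of $u^{(m)}$ are algebraically
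independent over $L$. So $K(u^{(m)})$ is algebraically closed in $L(u^{(m)})$,
and $y\in K'$.

For (G3), let $x_1,\ldots,x_s\in K(u^{(m)})^\times$. Unique factorization in
$K[X^{\pm1}]$ gives
\[ x_i=c_i\,\big(u^{(m)}\big)^{d_i}\prod_{j=1}^qg_j\big(u^{(m)}\big)^{b_{ij}}. \]
Here $c_i\in K^\times$, the exponents are ordinary integers, and the $g_j$ are
pairwise non-associate irreducible Laurent polynomials. Apply (G3) in $K$ to
the $c_i$ and the $w_j$, obtaining a base $(w',\eta')$. Each $x_i$ is then, up
to sign, a product of $Z_0$-powers of the $w'_j$ and the $g_j(u^{(m)})$. The
sign is certifiably constant by (P1).

The $g_j$ remain squarefree and pairwise coprime over every extension of $K$.
So lemma \ref{lem:atoms} applies along every ultrafilter on $I$ containing
$\cF$. By (P2), the tuple $(w',g_1(u^{(m)}),\ldots,g_q(u^{(m)}))$, with weights
$(\eta',H_0,\ldots,H_0)$, is certifiably a $C$-base for one constant $C$. \qed

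\section{Isolated Points on Subtori}\label{sec:induction}

We will move all the large exponents of $F$ into a subtorus, leaving only
equations of fixed degree.

Fix $N$. A {\bf computable torus} is a subtorus $T\subseteq\Gm^N$, depending on
$F$, such that a basis of the space $V\subseteq\Q^N$ spanned by its
cocharacters can be computed in polynomial time. Recall that $T$ is cut out by
the equations $X^a=1$ for the integer vectors $a$ orthogonal to $V$. Hence
\begin{equation}\label{eq:cochar}
\ord_pP:=(\ord_pP_1,\ldots,\ord_pP_N)\in V
\quad\text{for all } P\in T(\Q) \text{ and all primes } p.
\end{equation}

Suppose $P\in(\sQ^\times)^N$ almost always lies in $T$. Let
$\mathcal{I}(P)\subset K_0[X^{\pm1}]$ be the ideal of Laurent polynomials
vanishing at $P$. We call $P$ {\bf isolated in $T$} if there are finitely many
elements of $\mathcal{I}(P)$ whose zero set in $T(\R)$ almost always has $P$ as
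an isolated point. Any finite generating set of $\mathcal{I}(P)$ then has this
property, because finitely many polynomial identities over $K_0$ hold almost
always. These notions are preserved by the monomial changes of coordinates in
$\mathrm{GL}_N(\Z)$, which alter heights by at most a constant factor.

\begin{prop}\label{prop:isolated}
If $P$ is isolated in a computable torus $T$, then the coordinates of $P$ lie
in a good field of size $O(\sigma+h(P))$.
\end{prop}

\noindent{\bf Proof:}
We use induction on $N$. The case $N=0$ is lemma \ref{lem:start}.

\medskip\noindent
{\bf Case 1: $h(P)=O(\sigma)$.}
By (\ref{eq:height}), there is an integer $C$ such that, almost always,
$|\ord_pP|\leq C\sigma$ for all $p$. Let $V_0$ be the span of the integer
vectors in $V$ of norm at most $C\sigma$. There are only $O(\sigma^N)$ vectors
to try, so we can compute $V_0$ in polynomial time. By Cramer's rule, we can
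also compute integer vectors $a_1,\ldots,a_s$ that form a basis of $V_0^\perp$
and have norms bounded by a polynomial in $\sigma$.

Let $\epsilon\in\{\pm1\}^N$ be the sign vector of $P$, which is almost always
constant. In the orthant of $\epsilon$, let $\Sigma$ be the set defined by
generators of $\mathcal{I}(P)$ and the binomial equations
$(\epsilon X)^{a_i}=1$.

By (\ref{eq:cochar}), every $\ord_pP$ lies in $V_0$. Thus $P\in\Sigma$, and
$\epsilon P\in T$, so that $\epsilon\in T$. If $X\in\Sigma$, then the
coordinatewise logarithm of $\epsilon X$ lies in $V_0\otimes\R$. Hence
$\Sigma\subseteq T(\R)$, and $P$ is an isolated point of $\Sigma$.

The equations of $\Sigma$ have boundedly many terms, and degrees polynomial in
$\sigma$. By lemma \ref{lem:real}, $P$ occurs in a list of bounded length that
is computable in polynomial time. It almost always occupies the same position,
so $P\in K_0^N$.

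\medskip\noindent
{\bf Case 2: some fixed nonzero $\lambda\in\Z^N$ almost always lies in $V$.}
After a monomial change of coordinates, we have $T=T'\times\Gm$ almost always,
where the projection $T'$ is a computable torus. Write $P=(v,z)$. If $z$ were
transcendental over $K_0(v)$, then $\mathcal{I}(v)$ would generate
$\mathcal{I}(P)$. The zero set would then contain $\{v\}\times\R^\times$,
contradicting isolation. So $z$ is algebraic over $K_0(v)$.

Clearing denominators in its minimal polynomial gives
$q(X,Z)\in K_0[X^{\pm1}][Z]$, with leading coefficient $s(X)$, such that
\[ q(v,z)=0,\qquad s(v)\neq0,\qquad \frac{\partial q}{\partial Z}(v,z)\neq0. \]
Choose generators of $\mathcal{I}(P)$ that are polynomial in $Z$. For each such
generator $f$, pseudo-division gives $s^\nu f=qf_1+f_0$ with
$\deg_Zf_0<\deg_Zq$. By minimality, the coefficients of $f_0$ lie in
$\mathcal{I}(v)$.

So, almost always, the implicit function theorem lifts every zero $v'$ of
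$\mathcal{I}(v)$ in $T'(\R)$ sufficiently close to $v$ to a zero $(v',z')$ of
$\mathcal{I}(P)$ in $T(\R)$, with $z'\to z$ as $v'\to v$. Hence $v$ is isolated
in $T'$. By induction, $v$ lies in a good field of the required size. That
field contains $z$ by (G2).

\medskip\noindent
{\bf Case 3: neither of the above holds.}
Put $H:=h(P)$, so that $\sigma=o(H)$. For each fixed $M$, almost always $V$
contains no nonzero integer vector of norm at most $M$. By (\ref{eq:height})
and (\ref{eq:cochar}),
\[ M\log\rad(P)\ \leq\ \sum_p|\ord_pP|\log p\ \leq\ 2NH. \]
Thus $\log\rad(P)=o(H)$.

Let $L$ be the field attached to $H$ in section \ref{sec:radical}. The subgroup
$\{a\in\Z^N:P^a\in L\}$ is saturated, and it is proper because $h(P)=H$. After
a monomial change of coordinates, we may therefore write $P=(v,u)$, where
$v\in L^{N-r}$ and $u$ is an $H$-free $r$-tuple with $r\geq1$.

By lemma \ref{lem:kummer}, the entries of $u$ are algebraically independent
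over $K_0(v)\subseteq L$. So $\mathcal{I}(v)$ generates $\mathcal{I}(P)$. Let
$T'$ be the projection of $T$ to the first $N-r$ coordinates. The map
$T(\R)\to T'(\R)$ is a submersion, and the zero set of $\mathcal{I}(P)$ is the
full preimage of the zero set of $\mathcal{I}(v)$. Since $P$ is isolated, we
conclude that $\dim T=\dim T'$ almost always, and that $v$ is isolated in $T'$.

By induction, $v$ lies in a good field $K$ of size $S=O(\sigma+h(v))=o(H)$.
By (G3), there is a base $(w,\eta)$ in $K$ with $v_j=\pm w^{a_j}$ and
$a_j\in Z_0^k$.

Since $\dim T=\dim T'$, each of the last $r$ coordinates on $V$ is a rational
linear combination of the first $N-r$. Linear algebra gives a positive
$e\in Z_0$ and vectors $M_i\in Z_0^{N-r}$ such that, almost always,
\[ u_i^e=v^{M_i}=\pm w^{b_i},\qquad
\text{where } b_i:=\sum_jM_{ij}a_j\in Z_0^k. \]
By (B2) and the uniqueness of exponents, almost always $e$ divides $b_i$ and
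$u_i=\pm w^{b_i/e}$. Put $E_i:=\lfloor b_i/e\rfloor\in Z_0^k$. Then
$u_i=\pm w^{E_i}$ in $\sQ$. Proposition \ref{prop:extend} now gives a good
field of size $O(H)$ that contains $v$ and $u$. \qed

\section{The Proofs of Theorems \ref{thm:structure}--\ref{thm:test}}
\label{sec:final}

A {\bf recipe} consists of a polynomial-time decidable set $A\subseteq I$, a
polynomial-time function $\Pi$, and a constant $B$, subject to the following
condition. For {\bf every} $F\in A$, $\Pi(F)$ is a valid program of length at
most $B$, with constants of bit-length at most $B\sigma(F)$, that computes a
root of $F$. The recipe {\bf covers} $(F,x)\in J$ if $F\in A$ and this root is
$x$.

\begin{lemma}\label{lem:recipe}
For every ultrafilter $\cU$ on $J$, some recipe covers almost all pairs
$(F,x)$.
\end{lemma}

\noindent{\bf Proof:}
The number of variables, the number of terms of each polynomial, and the set of
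vanishing coordinates of $x$ are almost always constant. Set the variables in
this last set equal to $0$, and discard the terms containing them. This is a
polynomial-time operation on $F$, and it preserves isolation. So we may assume
that $x$ has no zero coordinate.

Let $a_1,\ldots,a_s\in Z_0^n$ be the exponent vectors of the terms of $F$, and
put
\[ P:=(x_1,\ldots,x_n,\ x^{a_1},\ldots,x^{a_s}). \]
This point lies on the graph $T$ of a monomial map, which is a computable
torus. In these coordinates the equations of $F$ are linear, with coefficients
in $K_0$. Their zero set in $T(\R)$ is homeomorphic to the zero set of $F$ in
$(\R^\times)^n$. So $P$ is isolated in $T$.

By proposition \ref{prop:isolated}, the coordinates of $P$ are the images of
elements $\tilde P_i$ of a good field $K\subseteq\Omega$. It remains to check
that $\tilde x:=(\tilde P_1,\ldots,\tilde P_n)$ is {\bf certifiably} a root of
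$F$. The linear equations hold in $K$, because $K\to\sQ$ is injective.

For the monomial equations, use (G3) to write $\tilde P_i=\pm w^{b_i}$ with
$b_i\in Z_0^k$. By the uniqueness of exponents, the relation $P_{n+j}=x^{a_j}$
gives
\[ b_{n+j}=\sum_{i=1}^n a_{ji}b_i \]
almost always, together with the matching equality of signs. These conditions
are decidable in polynomial time, so they hold certifiably by (P1). Hence
$\tilde P_{n+j}=\tilde x^{a_j}$ in $\cG$.

Concatenate the programs for the $\tilde x_i$ supplied by the definition of
$\Omega$. Let $A$ be a member of $\cF$ on which these programs are correct and
all of the finitely many equations above hold. This is the required recipe.
\qed

\medskip\noindent
{\bf Proof of Theorems \ref{thm:structure} and \ref{thm:main}:}
We claim that finitely many recipes cover all of $J$. Otherwise the sets of
pairs missed by the individual recipes have the finite intersection property.
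They then lie in a common ultrafilter, contradicting lemma \ref{lem:recipe}.

Fix such a finite family. Theorem \ref{thm:structure} follows by taking the
largest of its constants $B$. The algorithm of theorem \ref{thm:main} runs
through the family and outputs $\Pi(F)$ whenever $F\in A$. It takes polynomial
time, every output computes a rational root, and every isolated rational root
appears.

It remains only to remove repetitions. This can be done with assertion (1) of
theorem \ref{thm:test}, whose proof below does not need the outputs to be
distinct. \qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm:test}:}
Turn each instruction of a program into a polynomial equation in
$z_1,\ldots,z_\ell$. A constant $a/b$ gives $bz_i=a$, a negative power gives
$z_iz_j^{|e|}=1$, and the other instructions are already polynomial equations.
The result is a $3\ell$-system. It has exactly one real root, which is
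rational, if the program is valid. It has none otherwise.

So the program is valid exactly when our algorithm returns a nonempty list.
Adjoining the equation $z_\ell=0$ tests for zero in the same way. This proves
(1).

For (2), combine the systems attached to the coefficients with the equation
$\sum_iz^{(i)}y^{e_i}=0$, where $z^{(i)}$ is the variable carrying the $i$-th
coefficient. The combined system has boundedly many terms and finitely many
real roots. Its rational roots correspond bijectively to the rational roots of
the given polynomial, so theorem \ref{thm:main} applies. \qed

\end{document}
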